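\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ord}{\operatorname{ord}}

\numberwithin{equation}{section}

\begin{document}

\title{Movable Singularities of Arbitrary\\ Polynomial Hamiltonian Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Hamiltonian systems in two dependent variables whose Hamiltonian is an arbitrary polynomial with analytic coefficients. Finitely many resonance conditions are shown to be necessary and sufficient for every movable singularity reached along a rectifiable curve to be algebraic. Rectifiability cannot be dispensed with: many systems satisfying the conditions, among them $x''=x^4+z$, have non-algebraic singularities at the ends of curves of infinite length.
\end{abstract}

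\section{Introduction}
\noindent A solution of a non-linear differential equation in the complex domain may become singular at points where the equation is regular. Such singularities are called movable, in contrast to the fixed ones, which can be located from the equation alone. The search by P.~Painlev\'e \cite{painleve} and his school for second-order equations whose movable singularities are poles produced the six Painlev\'e equations. A necessary condition for this behaviour is the Painlev\'e test, which asks for formal series solutions and leads to differential relations between the coefficients, the resonance conditions. It is much harder to show that no other singularities occur. For the Painlev\'e equations this is done in \cite{hinkkanen,hukuhara,shimomura1}, using an auxiliary function, close to the Hamiltonian, which stays bounded as a singularity is approached.

S.~Shimomura \cite{shimomura2,shimomura3} carried the method over to equations such as $x''=x^{2j}+z$, whose movable singularities along rectifiable curves are algebraic branch points. This is now called the quasi-Painlev\'e property. G.~Filipuk and R.~Halburd \cite{halburd} proved that the resonance conditions imply it for $x''=P(z,x)$, with $P$ polynomial in $x$. T.~Kecker \cite{kecker} proved the same for the Hamiltonians
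\begin{equation}
\label{keckerclass}
H=\alpha_{k0}(z)x^k+\alpha_{0l}(z)y^l+\sum_{i/k+j/l<1}\alpha_{ij}(z)x^iy^j ,\qquad \frac1k+\frac1l<1 .
\end{equation}
Later work has used blow-ups of the phase space. Kecker and Filipuk \cite{keckerfilipuk} constructed analogues of Okamoto's space of initial values, and Filipuk and A.~Stokes \cite{stokes} studied their Hamiltonian structure. M.~Dell'Atti and Kecker treated further examples \cite{dk1}, classified the quartic Hamiltonians \cite{dk2}, and listed the systems of Painlev\'e type whose Newton polygon has one interior lattice point \cite{dk3}. In all of these papers the Hamiltonian is restricted, in its degree or in the shape of its leading terms.

Here we remove these restrictions. Theorem \ref{main} shows that, for every polynomial Hamiltonian, the quasi-Painlev\'e property is equivalent to finitely many resonance conditions. The leading terms may have repeated factors and may depend on $z$ in any way.

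We then ask whether the curves need to be rectifiable. R.~Smith \cite{smith} found singularities of an equation of Li\'enard type that can only be reached along curves of infinite length. For the equations of \cite{halburd} and \cite{kecker} such singularities were left as a possibility. Theorem \ref{infinite} shows that they do occur. Apart from one family of cases, it determines exactly which systems (\ref{keckerclass}) have them.

The plan of combining an approximate first integral with a regular initial value problem is that of \cite{shimomura1,halburd,kecker}. Bounded logarithmic derivatives are used to keep solutions away from infinity in \cite{keckerfilipuk}, and canonical triangular changes of variable are used at poles by J.~Hu and M.~Yan \cite{huyan}. We obtain our changes of variable from a Newton--Puiseux algorithm for the Hamilton--Jacobi equation, and we join the resulting local Hamiltonians with cut-off functions. The auxiliary function is then no longer analytic, but it exists for every $H$, and the curve never has to be modified.

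\section{Hamiltonian systems in two variables}
\noindent Let $\Omega\subset\mathbf{C}$ be a domain and let $H(z,x,y)$ be a polynomial in $x$ and $y$ with coefficients analytic in $\Omega$. We study the system
\begin{equation}
\label{system}
x'=H_y,\qquad y'=-H_x .
\end{equation}
Let $\gamma:[0,1]\to\Omega$ be a curve with endpoint $z_\infty$. A solution has a \textit{singularity} at the end of $\gamma$ if it can be continued analytically along $\gamma|_{[0,1)}$ but not along $\gamma$. The singularity is \textit{algebraic} if, on a final piece of $\gamma$, both $x$ and $y$ are given by convergent Puiseux series in $z-z_\infty$ with finitely many negative powers.

If $H$ has degree at most two, the system is linear and there are no singularities. Otherwise a canonical substitution $x\mapsto x+cy$, with a suitable constant $c$, brings $H$ to the form
\begin{equation}
\label{monic}
H=h_n(z)y^n+\sum_{j<n}h_j(z,x)y^j,\qquad n\geq2,\quad h_n\not\equiv0 .
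\end{equation}
There is thus no loss of generality in assuming (\ref{monic}), and we assume nothing else.

Let $\mathbf{F}$ be an algebraic closure of the field of meromorphic functions on $\Omega$, with the unique extension of $d/dz$. A \textit{Puiseux polynomial} is a finite sum $\phi=\sum a_\nu x^\nu$ with $\nu\in\mathbf{Q}$ and $a_\nu\in\mathbf{F}$. We put
\begin{equation*}
K_\phi(z,x,Y)=H(z,x,\phi+Y)+\sum_{\nu\neq-1}\frac{a_\nu'}{\nu+1}\,x^{\nu+1},\qquad \rho_\phi=a_{-1}.
\end{equation*}
For an expression $K$ of this kind and $\mu\in\mathbf{Q}$, write
\begin{equation*}
K(z,x,\xi x^\mu)=x^wP(z,\xi)+\text{lower powers of }x,\qquad P\neq0 .
\end{equation*}
We call $w$ the \textit{$\mu$-weight} of $K$ and $P$ its \textit{leading polynomial}. A Puiseux polynomial $\phi$ with all exponents at least $-1$ is a \textit{balance} if, for $K=K_\phi$ and $\mu=-1$, we have $w>0$ and $P(z,0)\equiv0$.

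\begin{theorem}
\label{main}
Let $H$ be of the form (\ref{monic}). There are at most $n$ balances, and there is a closed discrete set $\Phi\subset\Omega$ such that the following statements are equivalent.
\begin{enumerate}
\item[(a)] Every balance $\phi$ satisfies the resonance condition $\rho_\phi'\equiv0$.
\item[(b)] For every balance $\phi$ and every $z_0\in\Omega\setminus\Phi$, the system (\ref{system}) has a formal Puiseux series solution about $z_0$ in which $x$ has negative order and $x(y-\phi)$ has positive order.
\item[(c)] Every singularity of a solution at the end of a curve of finite length with endpoint in $\Omega\setminus\Phi$ is algebraic.
\end{enumerate}
If they fail, then every point of $\Omega$ outside a discrete set is a non-algebraic singularity of some solution, reached along a curve of finite length.
\end{theorem}

In (b) we fix any branch of the coefficients of $\phi$ near $z_0$ and a suitable determination of the powers of $x$. The balances and the set $\Phi$ of fixed singularities are computed by the finite algorithm of section \ref{tree}. For the class (\ref{keckerclass}) we recover the theorem of \cite{kecker}, with the same set $\Phi$; see section \ref{examples}.

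\begin{remark}
Suppose that (b) holds and that every Puiseux series solution about a point of $\Omega\setminus\Phi$ is a Laurent series. Then all solutions continue meromorphically along all paths in $\Omega\setminus\Phi$. For if continuation along a line segment first broke down at $z_\infty$, we could pass the earlier poles on small arcs and obtain a curve of finite length, and (c) would give a Laurent series at $z_\infty$. In this sense the Painlev\'e test is sufficient for the Painlev\'e property of every polynomial Hamiltonian system in two variables.
\end{remark}

For curves of infinite length we consider the Hamiltonians
\begin{equation}
\label{normal}
H=x^k+y^l+\sum_{(i,j)\in I}\alpha_{ij}(z)x^iy^j,\qquad \sigma:=1-\frac1k-\frac1l>0,
\end{equation}
where $I=\{(i,j):0\le i\le k-2,\ 0\le j\le l-2,\ 0<i/k+j/l<1\}$. This is a local normal form for (\ref{keckerclass}) away from the zeros of $\alpha_{k0}\alpha_{0l}$. A scaling $(x,y)\mapsto(f(z)x,y/f(z))$ and a change of $z$ normalise the two leading coefficients. The shears $x\mapsto x+c(z)y^j$ and $y\mapsto y+c(z)x^i$ then remove the terms $x^{k-1}y^j$ and $x^iy^{l-1}$, in decreasing order of weight.

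\begin{theorem}
\label{infinite}
Let $H$ be of the form (\ref{normal}) and satisfy the resonance conditions. If $(k-2,l-2)\in I$, suppose also that $\alpha_{k-2,l-2}$ is constant. Then all singularities at the ends of arbitrary curves in $\Omega$ are algebraic if and only if all the $\alpha_{ij}$ are constant.

If some $\alpha_{ij}$ is not constant, then for every $z_\infty$ outside a discrete set, each solution with $x(z_\infty)=0$ and $|y(z_\infty)|$ sufficiently large has a non-algebraic singularity at the end of a curve of infinite length that starts and ends at $z_\infty$.
\end{theorem}

The assumption on $\alpha_{k-2,l-2}$ is void when $1/k+1/l\le1/2$. In the other cases it cannot simply be dropped, as the first Painlev\'e equation shows.

\section{Preliminary lemmas}
\noindent The first lemma is due to Painlev\'e; a proof is given in \cite[Lemma 1]{kecker}.

\begin{lemma}
\label{painleve}
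If a solution of (\ref{system}) has a singularity at the end of a curve $\gamma$, of finite or infinite length, then $|x|+|y|\to\infty$ along $\gamma$.
\end{lemma}

The second is Gronwall's inequality, applied in the two directions.

\begin{lemma}
\label{gronwall}
Let $L\geq0$ be locally Lipschitz on a bounded interval $[0,\ell)$. If $|\dot L|\le C(1+L)$ almost everywhere, then $L$ is bounded. If $|\dot L|\le CL$ almost everywhere and $L(t)\to0$ as $t\to\ell$, then $L\equiv0$.
\end{lemma}

In the third lemma, and from then on, a prime denotes the total derivative along a solution, while $K_z$ is taken at fixed $x$ and $Y$.

\begin{lemma}
\label{change}
Let $K=K_\phi-c(z)$, $\rho=\rho_\phi$ and $Y=y-\phi$. Then
\begin{equation}
\label{Keq}
x'=K_Y,\qquad Y'=-K_x-\frac{\rho'}{x},\qquad K'=K_z-\rho'\frac{x'}{x}.
\end{equation}
Suppose that $\mu$ and the exponents of $\phi$ lie in $\frac1q\mathbf{Z}$, and let $w$ and $P$ be the $\mu$-weight and the leading polynomial of $K$. Put $x=u^{-q}$, $Y=\xi x^\mu$ and $\delta=w-\mu-1$. Then $K=x^wF(z,u,\xi)$, where $F$ is polynomial in $u$ and $\xi$ with $F(z,0,\xi)=P(z,\xi)$, and
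\begin{equation}
\label{xieq}
\frac{x'}{x}=x^\delta F_\xi,\qquad \xi'=-x^\delta\Bigl(wF-\frac uqF_u\Bigr)-\rho'x^{-\mu-1}.
\end{equation}
\end{lemma}
\begin{proof}
We have $K_Y=H_y$, $K_x=H_x+H_y\phi_x+\phi_z-\rho'/x$ and $Y'=-H_x-H_y\phi_x-\phi_z$. This gives (\ref{Keq}). For (\ref{xieq}), use $K_Y=x^{w-\mu}F_\xi$, $K_x=x^{w-1}(wF-\frac uqF_u-\mu\xi F_\xi)$ and $\xi'=x^{-\mu}Y'-\mu\xi x'/x$.
\end{proof}

\section{A tree of canonical coordinates}
\label{tree}
\noindent A \textit{node} is a triple $D=(\phi,K,\mu)$, where $\mu\in\mathbf{Q}$, the exponents of the Puiseux polynomial $\phi$ exceed $\mu$, and $K-K_\phi\in\mathbf{F}$. It carries the quantities $w,P,\delta,\rho,Y,\xi$ of Lemma \ref{change}, to which we attach the subscript $D$ when necessary. All our nodes will have $\deg_\xi P\geq1$ and $\delta\geq0$. A node is \textit{slow} if $\delta=0$ and \textit{fast} if $\delta>0$. A fast node with $w=0$ is an \textit{exit}.

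We build a tree of nodes, growing downwards. Its \textit{top} is $(0,H,\mu_0)$, where $\mu_0\geq2$ is an integer with $\deg_xh_j<(n-j)\mu_0$ for all $j<n$. The top is fast, with $w=n\mu_0$ and $P=h_n\xi^n$.

Slow nodes have no successors. The \textit{special values} of a fast node $D$ are the roots in $\mathbf{F}$ of $P$ if $w\neq0$, and of $P_\xi$ if $w=0$. Each special value $a$ defines an \textit{edge} $e=(D,a)$. If $w<0$ and $a$ is a simple root, the edge is called \textit{free} and leads to no further node. For every other edge we put $\tilde\phi=\phi+ax^\mu$, $\tilde Y=y-\tilde\phi$ and
\begin{equation}
\label{step}
\tilde K(z,x,\tilde Y)=K(z,x,ax^\mu+\tilde Y)+s_e-P(z,a),\qquad s_e=\frac{a'x^{\mu+1}}{\mu+1},
\end{equation}
with $s_e=0$ if $\mu=-1$. Note that $P(z,a)=0$ unless $D$ is an exit. Since $\mu+1<w$, the $\mu$-weight of $\tilde K$ is $w$, and its leading polynomial is
\begin{equation*}
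P(z,a+\xi)-P(z,a)=b\,\xi^m+O(\xi^{m+1}),\qquad b\neq0 .
\end{equation*}
Here $m\geq1$, and $m\geq2$ if $w\le0$. For $\nu$ slightly less than $\mu$, the term $T=bx^{w-m\mu}\tilde Y^m$ has greater $\nu$-weight than every other term of $\tilde K$. This weight is $w(\nu)=w-m(\mu-\nu)$. Let $\tilde\mu$ be the largest $\nu<\mu$ for which one of the following holds:
\begin{enumerate}
\item[(i)] another term of $\tilde K$ has $\nu$-weight $w(\nu)$;
\item[(ii)] $w(\nu)=\nu+1$;
\item[(iii)] $w(\nu)=0$.
\end{enumerate}
Such a $\nu$ exists, by (ii) if $m\geq2$ and by (iii) if $m=1$. The edge $e$ leads to the \textit{successor} $\tilde D=(\tilde\phi,\tilde K,\tilde\mu)$. Its leading polynomial has degree $m$ and leading coefficient $b$, and
\begin{equation}
\label{drop}
\tilde w=w-m(\mu-\tilde\mu),\qquad \tilde\delta=\delta-(m-1)(\mu-\tilde\mu)\geq0 .
\end{equation}
By (iii), $\tilde w\geq0$ whenever $w>0$.

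\begin{lemma}
\label{finite}
The tree is finite.
\end{lemma}
\begin{proof}
Each node has finitely many successors, so it suffices to exclude an infinite chain. Along such a chain all nodes are fast, $w$ decreases strictly and $\deg P$ does not increase. After discarding finitely many nodes we have $w\neq0$ and $\deg P=m$ throughout, and so $P=b(\xi-a)^m$ at each node. Each node arises through (i), so $P$ is not a monomial and $a\neq0$. Hence both $x^{w-m\mu}Y^m$ and $x^{w-(m-1)\mu}Y^{m-1}$ occur in $K$. If the exponents of $\phi$ lie in $\frac1q\mathbf{Z}$, then so do those of $K$, hence so does $\mu$, and hence so do the exponents of $\tilde\phi$. Thus $\mu$ drops by at least $1/q$ at each step. If $m\geq2$, then $\delta$ becomes negative by (\ref{drop}). If $m=1$, then $w$ becomes negative and the next edge is free. Both are impossible.
\end{proof}

An edge from $D$ to $\tilde D$ is called \textit{crossing} if $\mu\geq-1>\tilde\mu$.

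\begin{lemma}
\label{balances}
The balances are the Puiseux polynomials $\tilde\phi$ of the crossing edges, and there are at most $n$ of them. At each node, $\rho$ is zero or equals $\rho_\phi$ for a balance $\phi$. Below a crossing edge, all nodes with $w\geq0$ are fast and at least one is an exit.
\end{lemma}
\begin{proof}
For a crossing edge we have $w>\mu+1\geq0$, so no exit has been passed and $\tilde K=K_{\tilde\phi}$. For $\tilde\mu<\nu\le\mu$, the $\nu$-weight of $\tilde K$ exceeds $\nu+1$ and the leading polynomial vanishes at $0$. Taking $\nu=-1$ shows that $\tilde\phi$ is a balance.

Conversely, let $\phi=\sum a_\nu x^\nu$ be a balance, let $w_0>0$ be the $(-1)$-weight of $K_\phi$, and let $\nu\geq-1$. The terms of $K_\phi$ free of $Y$ have weight less than $w_0$, while some term containing $Y$ has $\nu$-weight at least $w_0+\nu+1$. So the $\nu$-weight of $K_\phi$ exceeds $\nu+1$, and its leading polynomial $Q$ vanishes at $0$. Let $\phi_{>\nu}$ be the part of $\phi$ with exponents greater than $\nu$. Up to terms of weight at most $\nu+1$, $K_{\phi_{>\nu}}$ is obtained from $K_\phi$ by replacing $Y$ with $Y-(\phi-\phi_{>\nu})$. It therefore has the same $\nu$-weight, and its leading polynomial is $Q(z,\xi-a_\nu)$. Thus $a_\nu$ is a root of this polynomial, and $a_\nu=0$ if the polynomial is a monomial.

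It follows that $\phi$ has no exponent $\geq\mu_0$. Suppose that $(\phi_{>\mu},K_{\phi_{>\mu}},\mu)$ is in the tree and $\mu\geq-1$. Then this node is fast, has $w>0$, and has $a_\mu$ as a special value. For the corresponding edge, $\phi$ has no exponent in $(\tilde\mu,\mu)$, since the leading polynomial of $\tilde K$ is a monomial in this range. So either the successor is of the same form with $\tilde\mu\geq-1$, or the edge is crossing and $\tilde\phi=\phi$. By Lemma \ref{finite} the second case eventually occurs.

At a fast node with $w>0$, the degrees of the successors add up to $\deg P$. No crossing edge lies below another, so there are at most $n$ of them. A node has $\rho=0$ unless it lies below a crossing edge, and then it has the same $\rho$ as the balance. Finally, below a crossing edge $\mu<-1$, so $w\geq0$ implies $\delta>0$. Following successors while $w>0$, we arrive at an exit.
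\end{proof}

The special values generate a finite extension of the field of meromorphic functions on $\Omega$. This extension is the field of meromorphic functions on a finite branched covering of $\Omega$ \cite[\S8]{forster}. We define $\Phi$ as the set of points over which the covering is ramified, or $h_n$ vanishes, or a special value has a pole, or two distinct special values of one node agree.

Fix $z_\infty\in\Omega\setminus\Phi$ and a sheet of the covering over a small closed disc $U$ centred at $z_\infty$. The coefficients of all nodes are analytic on $U$. The leading coefficient $b$ of a successor is a constant multiple of that of its predecessor, times a product of differences of special values, so it has no zeros on $U$. We also fix $q$ such that every $\mu$ in the tree lies in $\frac1q\mathbf{Z}$, and we read $x^\nu$ as $u^{-q\nu}$. All estimates below are uniform for $z\in U$, and $f\asymp g$ means that $|f/g|$ lies between two positive constants.

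\begin{lemma}
\label{neck}
Let the edge $(D,a)$ lead to $\tilde D$. If $\epsilon$ is small and $R$ is large, then for large $|x|$,
\begin{equation*}
\tilde K\asymp x^{\tilde w}\tilde\xi^m\quad\text{and}\quad \tilde K_z=O(|\tilde K|)\qquad\text{where}\quad|\xi-a|\le\epsilon,\quad|\tilde\xi|\geq R .
\end{equation*}
\end{lemma}
\begin{proof}
We have $\xi-a=\tilde Yx^{-\mu}$, $\tilde\xi=\tilde Yx^{-\tilde\mu}$ and $T=bx^{\tilde w}\tilde\xi^m$. Consider another term of $\tilde K$, of degree $j$ in $\tilde Y$. Its $\mu$-weight and its $\tilde\mu$-weight are at most those of $T$. Up to a bounded factor, its ratio to $T$ is therefore $(\xi-a)^{j-m}$ if $j>m$, $\tilde\xi^{j-m}$ if $j<m$, and a negative power of $x$ if $j=m$. All these ratios are small. Every monomial of $\tilde K_z$ occurs in $\tilde K$.
\end{proof}

\section{Regular initial value problems}
\noindent At a fast node $r=q\delta$ is a positive integer. Where $F_\xi\neq0$ we may take $u$ as independent variable, and (\ref{xieq}) gives
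\begin{equation}
\label{zeq}
\frac{dz}{du}=-\frac{qu^{r-1}}{F_\xi}.
\end{equation}
A \textit{regular arc} of radius $u_0$ is a pair of functions $z=Z(u)$, $\xi=\Xi(u)$, analytic for $|u|<u_0$, which for $u\neq0$ has $dZ/du\neq0$ and parametrises a solution of (\ref{system}).

\begin{lemma}
\label{trap}
Suppose that $u\to0$ along $\gamma$, that at some point of $\gamma$ the solution lies on a regular arc of radius $u_0$, and that $0<|u|<u_0$ from this point on. Then the singularity at the end of $\gamma$ is algebraic.
\end{lemma}
\begin{proof}
By uniqueness the solution stays on the arc, so $z=Z(u)$ on the rest of $\gamma$, and $Z(0)=z_\infty$. Inverting the power series $Z(u)-z_\infty$ gives a convergent Puiseux series for $u$, and hence for $x=u^{-q}$ and $y=\phi+\Xi(u)x^\mu$.
\end{proof}

\begin{lemma}
\label{arcs}
Assume condition (a) of Theorem \ref{main}.
\begin{enumerate}
\item[(1)] At an exit, let $P_\xi(z_\infty,\xi_0)\neq0$. Then all points $(z,u,\xi)$ near $(z_\infty,0,\xi_0)$ lie on regular arcs of a common radius.
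\item[(2)] Let $e=(D,a)$ be a free edge. There is a function $\psi(z,u)$, analytic near $(z_\infty,0)$ with $\psi(z,0)=a(z)$, such that the surface $\xi=\psi(z,u)$ is covered by regular arcs of a common radius. There is also a function $s_e$, equal to $x^{\mu+1}$ times an analytic function of $(z,u)$, such that $\tilde K=K+s_e$ satisfies
\begin{equation*}
\tilde K=x^w\eta\,G(z,u,\eta),\qquad \tilde K'=x^w\eta\,G_z(z,u,\eta),\qquad \eta=\xi-\psi .
\end{equation*}
Here $G$ is polynomial in $\eta$ with analytic coefficients, and $G(z_\infty,0,0)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{balances}, $\rho'=0$ at every node. At an exit, (\ref{xieq}) gives $d\xi/du=-F_u/F_\xi$. Together with (\ref{zeq}) this is a system analytic at $(z_\infty,0,\xi_0)$, which proves (1).

For (2), put $p=-qw\geq1$. Since $a$ is a simple root, $f=F(z,u,\xi)$ can replace $\xi$ as a coordinate near $(z_\infty,0,a(z_\infty))$. As $K=u^pf$ and $K'=K_z$, the system takes the Briot--Bouquet form
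\begin{equation*}
\frac{dz}{du}=u^{r-1}A(z,u,f),\qquad \frac{d}{du}(u^pf)=u^{p+r-1}B(z,u,f),
\end{equation*}
where $A=-q/F_\xi$ and $B=AF_z$ are analytic. Consider the integral equations
\begin{equation*}
\begin{aligned}
Z(u)&=z_0+u^r\int_0^1t^{r-1}A\bigl(Z(tu),tu,f(tu)\bigr)\,dt,\\
f(u)&=u^r\int_0^1t^{p+r-1}B\bigl(Z(tu),tu,f(tu)\bigr)\,dt .
\end{aligned}
\end{equation*}
For $|z_0-z_\infty|$ and $|u|$ small, the contraction principle gives a solution analytic in $(z_0,u)$. For each $z_0$ this is a regular arc. The map $(z_0,u)\mapsto(Z,u)$ is invertible near $(z_\infty,0)$, so the arcs fill a surface $\xi=\psi(z,u)$. We have $\psi(z,0)=a(z)$ because $f(0)=0$.

Let $s_e$ be the termwise integral of $\psi_zx^\mu$ with respect to $x$. No logarithm arises, since $\mu+1<w<0$. The computation of (\ref{Keq}) applies with the convergent series $\phi+\psi x^\mu$ in place of $\phi$. With $\tilde Y=\eta x^\mu$ it gives $\tilde Y'=-\tilde K_x$ and $\tilde K'=\tilde K_z$. The surface $\tilde Y=0$ is invariant, so $\tilde K(z,x,0)$ does not depend on $x$. It is also $O(|x|^w)$, and hence it vanishes. Therefore $\tilde K=x^w\bigl(F(z,u,\psi+\eta)-F(z,u,\psi)\bigr)$, which has the stated form.
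\end{proof}

\section{An approximate first integral}
\noindent In this section we assume (a), so that $K'=K_z$ at every node. Let $\gamma$ be a curve of finite length ending at $z_\infty\in\Omega\setminus\Phi$, and consider a solution with a singularity at its end. We parametrise $\gamma$ by arc length, write a dot for the derivative, and discard initial pieces of $\gamma$ without comment. On each subarc where $x\neq0$ we choose $u$ continuously.

\begin{lemma}
\label{key}
Along $\gamma$ we have $x\to\infty$, and $\xi_D$ is bounded for some exit $D$. If moreover $\xi_D\to a(z_\infty)$ for a special value $a$ of $D$, then at each point of a final piece of $\gamma$ the solution lies on the surface $\xi=\psi(z,u)$ of a free edge.
\end{lemma}
\begin{proof}
Take $U$ and $\epsilon<1$ small and $R$ large, so that the following hold on $U$. Lemma \ref{neck} applies to all edges that are not free. Distinct special values of a node differ by more than $4\epsilon$, and all have modulus less than $R-3$. For each free edge, $G\asymp1$ where $|\xi-a|\le\epsilon$ and $|x|$ is large.

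We divide the phase space into regions. The \textit{body} of the top is the set $|y|\geq\epsilon|x|^{\mu_0}$. The body of any other node is the set $|\xi|\le2R$, from which we remove the discs $|\xi-a|<\epsilon$ about the special values if the node is fast and $w\neq0$. The \textit{neck} of an edge $(D,a)$ is the set $|\xi-a|\le\epsilon$, $|\tilde\xi|\geq2R$. For a free edge it is the whole set $|\xi-a|\le\epsilon$. By Lemma \ref{painleve}, $|x|$ is as large as we please whenever the solution is outside the interior of the body of the top.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $[0,1]$ and to $0$ near $[2,\infty)$. For an edge $e=(D,a)$, and for a slow node $D$, put respectively
\begin{equation*}
\chi_e=\chi\bigl(|\xi_D-a|/\epsilon\bigr),\qquad \chi_D=\chi\bigl(|\xi_D|/R\bigr).
\end{equation*}
We use two versions of the auxiliary function
\begin{equation}
\label{Ldef}
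L=|W|+\sum_D\chi_D|x|^{w_D},\qquad W=K_*+\sum_e\chi_es_e .
\end{equation}
In the \textit{upper version}, $K_*=H$, the edges $e$ are those issuing from nodes with $w>0$, and the nodes $D$ are the slow ones with $w>0$. The edge from the top has $s_e=0$. All other added terms vanish on the body of the top, and are understood to be zero at $x=0$, so the choice of $u$ causes no discontinuity. The necks of these edges and the bodies of the nodes with $w\geq0$ cover all points under consideration.

The \textit{lower version} belongs to an edge $e_0=(D_0,a)$ issuing from an exit, and is used only where $|\xi_{D_0}-a|\le\epsilon$ and $|x|$ is large. Here $K_*$ is the Hamiltonian $\tilde K$ of $e_0$, and the sums run over all edges and all slow nodes below $e_0$. The set in question is covered by the neck of $e_0$ and the bodies and necks below it. All nodes below $e_0$ have $w<0$.

For large $|x|$, the set $|\tilde\xi|\le2R$ of a successor lies inside the disc $|\xi-a|<\epsilon$ of its edge. So near a neck, the cut-offs of that edge and of the edges above it equal $1$ and all others vanish. Near a body, the cut-offs of the edges above it equal $1$, and the only others that can be non-zero belong to the node itself or to its own edges. Using (\ref{step}), we now estimate $L$ and $\dot L$ region by region.

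\medskip
\noindent\textit{1. The body of the top.} By the choice of $\mu_0$, $L=|H|\asymp|y|^n$ and $H'=H_z=O(|y|^n)$.

\medskip
\noindent\textit{2. A neck.} Here $L=|\tilde K|$ and $\tilde K'=O(|\tilde K|)$, by Lemma \ref{neck} or Lemma \ref{arcs}(2). Moreover $L\asymp x^{\tilde w}\tilde\xi^m$, or $L\asymp x^w(\xi-\psi)$ if the edge is free.

\medskip
\noindent\textit{3. The body of any other fast node with $w\neq0$.} Locally $W=K+\chi_es_e$ for a single edge $e$ of the node. Since $\xi$ stays away from the roots of $P$, we have $K\asymp x^w$. Also $s_e=O(|x|^{\mu+1})=o(|x|^w)$, so that $L=|W|\asymp x^w$. With $\tilde K=K+s_e$,
\begin{equation*}
\dot W=(1-\chi_e)\dot K+\chi_e\dot{\tilde K}+\dot\chi_es_e .
\end{equation*}
Both $K'=K_z$ and $\tilde K'=\tilde K_z$ are $O(|x|^w)$. By (\ref{xieq}), $\dot\chi_e=O(|x|^\delta)$, and so the last term is $O(|x|^{\delta+\mu+1})=O(|x|^w)$.

\medskip
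\noindent\textit{4. The body of a slow node with $w\neq0$.} Here $L=|K|+\chi_D|x|^w\asymp x^w$. The lower bound holds for $|\xi|\le R$ because $\chi_D=1$, and for $R\le|\xi|\le2R$ by Lemma \ref{neck}. As $\delta=0$, (\ref{xieq}) shows that $x'/x$ and $\xi'$ are bounded. Together with $K'=O(|x|^w)$, this gives $\dot L=O(|x|^w)$.

\medskip
\noindent\textit{5. The body of a node with $w=0$.} This occurs only in the upper version. Here $L=|K|$ and $K'=O(1)$.

\medskip
Thus $|\dot L|\le CL$ almost everywhere in cases 1--4, and $|\dot L|\le C$ in case 5.

By Lemma \ref{gronwall}, the upper version of $L$ is bounded along $\gamma$. Since $|x|+|y|\to\infty$, cases 1, 3 and 4 eventually cease to occur, and so do the necks with $\tilde w>0$. In the necks with $\tilde w=0$ the coordinate $\tilde\xi$ is bounded. Hence $x\to\infty$, and for some $R_1$ the solution lies in the union of the sets $|\xi_D|\le R_1$ over the nodes with $w=0$. None of these nodes lies below another, so the sets are disjoint for large $|x|$ and the solution stays in one of them. If this node were slow, then $x'/x$ would be bounded by (\ref{xieq}), and $x$ would be bounded on the finite length curve $\gamma$. So it is an exit.

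Now suppose that $\xi_D\to a(z_\infty)$, and use the lower version for the edge $e_0=(D,a)$. Then $K_*=F(z,u,\xi_D)-P(z,a)+s_{e_0}\to0$, and the other terms in (\ref{Ldef}) are bounded by negative powers of $|x|$. So $L\to0$. Only cases 2--4 occur, and Lemma \ref{gronwall} gives $L\equiv0$ on a final piece of $\gamma$. By the estimates in these cases, $L$ vanishes only on the surfaces of the free edges.
\end{proof}

\section{Proof of Theorem \ref{main}}
\noindent The number of balances was bounded in Lemma \ref{balances}. We prove four implications, the last of which includes the final assertion of the theorem.

\begin{proof}[Proof that (a) implies (c)]
Let $D$ be the exit given by Lemma \ref{key}. If $\xi_D$ has a limit point $\xi_0$ along $\gamma$ with $P_\xi(z_\infty,\xi_0)\neq0$, we apply Lemma \ref{arcs}(1). Otherwise the limit set of $\xi_D$ is finite and connected, so $\xi_D\to a(z_\infty)$ for a special value $a$. We then apply the second part of Lemma \ref{key} and Lemma \ref{arcs}(2). In both cases there are points arbitrarily near the end of $\gamma$ at which the solution lies on a regular arc of fixed radius. Since $u\to0$, Lemma \ref{trap} shows that the singularity is algebraic.
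\end{proof}

By (\ref{zeq}), the series obtained are in powers of $(z-z_\infty)^{1/r}$, and $x\sim c(z-z_\infty)^{-1/\delta}$. Here $r$ and $\delta$ belong to an exit or to a node with a free edge, so there are only finitely many possible leading orders.

\begin{proof}[Proof that (a) implies (b)]
Take an exit below the crossing edge of $\phi$. Lemma \ref{arcs}(1) gives a regular arc through $(z_0,0,\xi_0)$ for generic $\xi_0$. This is a convergent Puiseux series solution with $x\to\infty$ and $y-\phi=O(|x|^\nu)$ for some $\nu<-1$.
\end{proof}

\begin{proof}[Proof that (b) implies (a)]
Let $(D,a)$ be the crossing edge of $\phi$, and insert the formal solution. Writing $\ord$ for the order in $z-z_0$, we have $\ord x<0$ and $\ord(\xi_D-a)>0$. No Hamiltonian $K$ of the tree can satisfy
\begin{equation}
\label{impossible}
\ord K<0\quad\text{and}\quad\ord K_z\geq\ord K ,
\end{equation}
since the left side of $K'=K_z-\rho'x'/x$ would then have smaller order than both terms on the right.

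If $\ord\tilde\xi<0$, the proof of Lemma \ref{neck} shows that $T=bx^{\tilde w}\tilde\xi^m$ has smaller order than all other terms of $\tilde K$. As $\tilde w\geq0$, this gives (\ref{impossible}) for $\tilde K$. Hence $\ord\tilde\xi\geq0$. If $\tilde w>0$, the constant term of $\tilde\xi$ must be a root of $\tilde P(z_0,\cdot)$, again by (\ref{impossible}), and we repeat the argument with the corresponding edge. We arrive at an exit with $\ord\xi\geq0$, where $K$ and $K_z$ have non-negative order. Comparing the coefficients of $(z-z_0)^{-1}$ in $K'=K_z-\rho'x'/x$ gives $\rho'(z_0)=0$. Since $z_0$ was arbitrary, $\rho_\phi'\equiv0$.
\end{proof}

\begin{proof}[Proof that (c) fails when (a) fails]
By Lemma \ref{balances} there is an exit with $\rho'\not\equiv0$. Let $m=\deg P$. Take any $z_\infty\notin\Phi$ with $\lambda=q\rho'(z_\infty)\neq0$, and shrink $U$ so that $|q\rho'-\lambda|\le|\lambda|/4$ on it. At the exit $K=F$, and (\ref{Keq}) and (\ref{zeq}) give
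\begin{equation}
\label{logeq}
\frac{dz}{du}=-\frac{qu^{r-1}}{F_\xi},\qquad \frac{dF}{du}=\frac{q\rho'(z)}{u}-\frac{qu^{r-1}F_z}{F_\xi}.
\end{equation}
For real $u\in(0,u_0]$, with $u_0$ small, consider the region
\begin{equation}
\label{region}
z\in U,\qquad|\xi|^n\le u^{-1/2},\qquad|F-\lambda\log u|\le\tfrac12|\lambda\log u| .
\end{equation}
There $F-P$ and its derivatives in $z$ and $\xi$ are $O(u^{1/2})$. Hence $\xi^m\asymp\log u$, $F_\xi\asymp\xi^{m-1}$ and $F_z=O(|\log u|)$. With a constant $C_1$ independent of $u_0$, (\ref{logeq}) yields
\begin{equation*}
\Bigl|\frac{dz}{du}\Bigr|\le C_1,\qquad\Bigl|\frac{dF}{du}-\frac\lambda u\Bigr|\le\frac{|\lambda|}{4u}+C_1|\log u| .
\end{equation*}

Choose $\xi_0$ with $P(z_\infty,\xi_0)=\lambda\log u_0$. Start at $(z_0,u_0,\xi_0)$, where $|z_0-z_\infty|\le C_1u_0$, and let $u$ decrease. Initially $F=\lambda\log u_0+o(1)$, where $o(1)$ refers to $u_0\to0$. As long as (\ref{region}) holds, integration gives
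\begin{equation*}
|z-z_0|\le C_1u_0,\qquad|F-\lambda\log u|\le\tfrac14|\lambda\log u|+o(1),
\end{equation*}
and we also have $\xi^m\asymp\log u$. For small $u_0$ the solution therefore never reaches the boundary of (\ref{region}), and it exists for all $u\in(0,u_0]$.

The variable $z$ traces a curve of finite length. Its endpoint $\zeta(z_0)$ depends continuously on $z_0$, and $|\zeta(z_0)-z_0|\le C_1u_0$. Brouwer's theorem, applied to $z_0\mapsto z_\infty+z_0-\zeta(z_0)$, gives a starting point with $\zeta(z_0)=z_\infty$. Along this curve $x\to\infty$ and $F\asymp\log|x|$. If $x$ and $y$ were given by Puiseux series, then so would be $F$, and both $F$ and $x$ would be comparable to powers of $z-z_\infty$. This is impossible.
\end{proof}

\section{Curves of infinite length}
\noindent We now prove Theorem \ref{infinite}. For the Hamiltonian (\ref{normal}), the successor of the top has $\mu=k/l$, $P=\xi^l+1$ and $\delta=k\sigma$. All nodes below it have the same $\delta$, and a linear $P$ with constant leading coefficient. In particular $\Phi$ is empty, no node is slow, and the exits have no special values.

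Suppose first that all $\alpha_{ij}$ are constant. Then every $s_e$ vanishes, and the upper version of $L$ is the constant $|H|$. The proof of (c) now makes no use of the length of $\gamma$, so all singularities are algebraic.

From now on suppose that some $\alpha_{ij}$ is not constant. Let $\kappa$ be the largest value of $i/k+j/l$ among such coefficients, and put
\begin{equation*}
h(z,x,y)=\sum_{i/k+j/l=\kappa}\alpha_{ij}'(z)x^iy^j .
\end{equation*}

\begin{lemma}
\label{kappa}
If $\kappa<\sigma$, the resonance conditions hold. If $\kappa=\sigma$, they fail.
\end{lemma}
\begin{proof}
For each $\zeta$ with $\zeta^l=-1$, let $\psi=\zeta x^{k/l}+\cdots$ be the Puiseux series at $x=\infty$ that solves $H(z,x,\psi)=0$. Then
\begin{equation*}
\psi_z=-\frac{H_z}{H_y}=-\frac{h(z,1,\zeta)}{l\zeta^{l-1}}\,x^{k(\kappa-\sigma)-1}+\text{lower powers of }x .
\end{equation*}
Let $\kappa\le\sigma$, and let $\phi$ be the part of $\psi$ with exponents at least $-1$. Its coefficients are constant, except possibly $\rho_\phi$. So $K_\phi(z,x,\xi/x)$ has leading term $l\zeta^{l-1}\xi x^{k\sigma}$, and $\phi$ is a balance. These are all the $l$ balances. If $\kappa<\sigma$, then $\rho_\phi'=0$. If $\kappa=\sigma$, then $\rho_\phi'=-h(z,1,\zeta)/(l\zeta^{l-1})$. This cannot vanish for all $l$ values of $\zeta$, since $h(z,1,\cdot)$ is a non-zero polynomial of degree at most $l-2$.
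\end{proof}

Under the assumptions of the theorem we thus have $\kappa\neq\sigma$. We also have $\kappa\neq2\sigma$, since $i/k+j/l=2\sigma$ is possible in $I$ only for $(i,j)=(k-2,l-2)$. Fix any $z_\infty$ at which the coefficients of $h$ do not all vanish. On the smooth connected affine curve $\Gamma:X_1^k+X_2^l=1$, consider the holomorphic forms
\begin{equation*}
\omega=\frac{dX_1}{lX_2^{l-1}}=-\frac{dX_2}{kX_1^{k-1}},\qquad\omega_1=h(z_\infty,X_1,X_2)\,\omega .
\end{equation*}

\begin{lemma}
\label{periods}
The vectors $(\int_\beta\omega,\int_\beta\omega_1)$, where $\beta$ runs over the loops in $\Gamma$ based at $(0,1)$, form a subgroup of $\mathbf{C}^2$ that spans it over $\mathbf{R}$.
\end{lemma}
\begin{proof}
We must show that the classes of $\omega,\bar\omega,\omega_1,\bar\omega_1$ in $H^1(\Gamma,\mathbf{C})$ are linearly independent. We use the classical periods of Fermat curves. The pairs $(\zeta_1,\zeta_2)$ with $\zeta_1^k=\zeta_2^l=1$ act on $\Gamma$ by multiplying the coordinates, and the form $X_1^iX_2^j\omega$ transforms by the character $\zeta_1^{i+1}\zeta_2^{j+1}$. For $0\le i\le k-2$ and $0\le j\le l-2$ these characters are distinct.

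The classes of these forms are non-zero. Indeed, let $c$ be the path $(t^{1/k},(1-t)^{1/l})$, $0\le t\le1$, and let $g_1=(e^{2\pi\sqrt{-1}/k},1)$ and $g_2=(1,e^{2\pi\sqrt{-1}/l})$. Then $(1-g_1)(1-g_2)c$ is a cycle. The period of $X_1^iX_2^j\omega$ over it is a non-zero multiple of the beta integral $\mathrm{B}(\frac{i+1}k,\frac{j+1}l)$. In particular $\omega$ and $\omega_1$ have non-zero classes.

Give the above character the level $\theta=\frac{i+1}k+\frac{j+1}l$. The complex conjugate character has level $2-\theta$. So the four classes involve only characters of levels $1-\sigma$, $1+\sigma$, $1-\sigma+\kappa$ and $1+\sigma-\kappa$, respectively. These numbers are distinct, because $\sigma>0$ and $\kappa\neq0,\sigma,2\sigma$.
\end{proof}

By Lemma \ref{periods} there are a constant $B$ and finitely many smooth loops at $(0,1)$ with the following property. Whenever $|v_1|,|v_2|\le3B$, one of these loops satisfies
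\begin{equation}
\label{choice}
\Bigl|\int_\beta\omega-v_1\Bigr|\le B,\qquad\Bigl|\int_\beta\omega_1-v_2\Bigr|\le B .
\end{equation}
The idea is to use the first period to hold $z$ near $z_\infty$, and the second to increase $|H|$.

Put $x=e^{\tau/k}X_1$ and $y=e^{\tau/l}X_2$, with $\tau\in\mathbf{C}$ and $(X_1,X_2)\in\Gamma$. In these coordinates the Hamiltonian vector field of $x^k+y^l$ is $e^{\sigma\tau}V$, where $V$ is the vector field on $\Gamma$ with $\omega(V)=1$. The field of a monomial $x^iy^j$ is $e^{(\sigma-1+i/k+j/l)\tau}$ times a field independent of $\tau$. Consequently, as $\operatorname{Re}\tau\to+\infty$ we have $H=e^\tau(1+o(1))$, and on integral curves
\begin{equation*}
\begin{aligned}
dz&=e^{-\sigma\tau}(1+o(1))\,\omega,\qquad d\tau=o(1)\,\omega,\\
d\log H&=\frac{H_z}{H}\,dz=e^{(\kappa-\sigma-1)\tau}\bigl(h(z,X_1,X_2)+o(1)\bigr)\,\omega .
\end{aligned}
\end{equation*}
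These estimates are uniform for $z$ near $z_\infty$ and $(X_1,X_2)$ in a compact set.

Suppose that a solution is at a point with $(X_1,X_2)=(0,1)$, with $|H|$ large, and with
\begin{equation}
\label{hyp}
|z-z_\infty|\le3B|e^{-\sigma\tau}| .
\end{equation}
The first two equations above allow us to continue it so that $(X_1,X_2)$ traces any one of our loops $\beta$. On the way $\tau$ changes by $o(1)$, and $z$ traces an arc of diameter $O(|e^{-\sigma\tau}|)$. The total increments are
\begin{equation*}
\Delta z=e^{-\sigma\tau}\Bigl(\int_\beta\omega+o(1)\Bigr),\qquad\Delta\log H=e^{(\kappa-\sigma-1)\tau}\Bigl(\int_\beta\omega_1+o(1)\Bigr).
\end{equation*}
Choose $\beta$ as in (\ref{choice}), with $v_1=e^{\sigma\tau}(z_\infty-z)$, and with $v_2$ determined by $|v_2|=3B$ and $e^{(\kappa-\sigma-1)\tau}v_2>0$. At the end of the loop $|z-z_\infty|\le(B+o(1))|e^{-\sigma\tau}|$, so (\ref{hyp}) holds again. Moreover
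\begin{equation}
\label{gain}
\Delta\log|H|\geq(2B-o(1))\,|e^{(\kappa-\sigma-1)\tau}|\geq B\,|H|^{\kappa-\sigma-1}.
\end{equation}

Starting from $z=z_\infty$, $x=0$ and $|y|$ large, we can therefore repeat the step indefinitely. By (\ref{gain}), the values of $|H|$ at the ends of the loops increase and cannot be bounded. By (\ref{hyp}), the arcs traced by $z$ join up to a curve $\gamma$ that converges to $z_\infty$. At the ends of the arcs $y\to\infty$, so the solution has a singularity at the end of $\gamma$. At the same points $x=0$, although $x$ does not vanish identically. A non-zero convergent Puiseux series has no zeros in a punctured neighbourhood of its centre, so the singularity is not algebraic. By Theorem \ref{main}, $\gamma$ has infinite length. This proves Theorem \ref{infinite}. \qed

\section{Examples}
\label{examples}

\subsection{The class (\ref{keckerclass})}
The successor of the top has $\mu=k/l$ and $P=\alpha_{0l}\xi^l+\alpha_{k0}$, and all later nodes are fast with linear $P$. So there are $l$ balances, and $\Phi$ is the zero set of $\alpha_{k0}\alpha_{0l}$. The theorem of \cite{kecker} assumes a formal solution for each root of $P$. The proof that (b) implies (a), started at the edge of that root, shows that this assumption implies (a). Theorem \ref{main} therefore contains that result.

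For instance, let $H=\frac13x^3+\frac13y^3+\alpha xy+\beta x+\gamma y$. The balances are $\phi=\zeta x-\alpha/\zeta+\rho x^{-1}$, where $\zeta^3=-1$ and $\zeta^2\rho=\alpha'/\zeta-\beta-\gamma\zeta$. The three functions $\rho$ are constant precisely when $\alpha''=\beta'=\gamma'=0$, in agreement with \cite{kecker}.

After a constant rescaling, Shimomura's equations
\begin{equation*}
x''=x^{2j}+z\quad(j\geq2),\qquad x''=x^{2j+1}+zx+\alpha\quad(j\geq3)
\end{equation*}
are of the form (\ref{normal}) with $l=2$ and $\kappa<\sigma$. By Lemma \ref{kappa} and Theorem \ref{infinite}, each of them has non-algebraic singularities over every point of $\mathbf{C}$.

\subsection{General Hamiltonians of degree $n\geq5$}
Let $H$ have total degree $n\geq5$, and suppose that its part of degree $n$ has distinct linear factors, which may vary with $z$. There are $n$ balances $\phi=a_1x+a_0+\rho x^{-1}$. The terms $\frac12a_1'x^2+a_0'x$ of $K_\phi$ have weight less than its $(-1)$-weight $n-2$, so the balances are the truncations of the branches at infinity of the curve $H=0$. The system thus has the quasi-Painlev\'e property if and only if the residues of $y\,dx$ at the $n$ points at infinity of this curve are independent of $z$. In that case $x\sim c(z-z_\infty)^{-1/(n-2)}$ at every movable singularity reached along a curve of finite length.

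\subsection{Repeated factors}
Consider the sextic Hamiltonian
\begin{equation*}
H=\tfrac12(y^2-x^3)^2+\bigl(\beta_1(z)x+\beta_0(z)\bigr)(y^2-x^3)+\alpha(z)x .
\end{equation*}
If $\beta_1\not\equiv0$, the balances are $\pm x^{3/2}$ and $\pm(x^{3/2}-\beta_1x^{-1/2})$. All have $\rho=0$, so the quasi-Painlev\'e property holds for arbitrary analytic coefficients, with $x\sim c(z-z_\infty)^{-2/3}$. If $\beta_1\equiv0$ and $\alpha\not\equiv0$, the balances are $\pm x^{3/2}+\rho x^{-1}$ with $2\rho^2+\alpha=0$. The property then holds if and only if $\alpha$ is constant, and in that case $x\sim c(z-z_\infty)^{-1}$.

\section{Summary and outlook}
\noindent For polynomial Hamiltonian systems in two variables, the resonance conditions decide whether all movable singularities along rectifiable curves are algebraic. They do not decide the question for arbitrary curves. There our answer is less complete: Theorem \ref{infinite} concerns only the class (\ref{keckerclass}), and it leaves out the case in which $1/k+1/l>1/2$ and $\alpha_{k-2,l-2}$ is not constant. In that case $\kappa=2\sigma$, the class of $\omega_1$ is a multiple of that of $\bar\omega$, and Lemma \ref{periods} fails. This case contains the first and second Painlev\'e equations. It also contains $x''=\frac34x^5+2zx^3+(z^2-\alpha)x$, for which $x^2$ solves the fourth Painlev\'e equation. None of these has non-algebraic singularities. We have not determined which other systems of this case share that property.

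\end{document}
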